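\documentclass[preprint,10pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\uM}{\overline{\mathcal M}}
\newcommand{\lM}{\underline{\mathcal M}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\begin{frontmatter}

\title{Minkowski measurability is a metric invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Minkowski content of a compact set is defined by the volumes of its neighborhoods in an ambient space. We prove that its existence, as well as its value, depends only on the metric of the set at small scales. More precisely, if a homeomorphism between compact subsets of two Riemannian manifolds, of any dimensions, multiplies small distances asymptotically by a constant, then one set is Minkowski measurable if and only if the other is. In particular, a subset of $\R^N$ which is Minkowski measurable in $\R^{N+1}$ is Minkowski measurable in $\R^N$. The normalized upper and lower contents, on the other hand, do depend on the ambient dimension, and we determine exactly when. This solves two problems of Resman. We also show that products of Minkowski measurable sets are Minkowski measurable, which answers a question of Lapidus, Rock and \v Zubrini\'c. Finally, we consider whether $1$-Lipschitz maps can increase the upper or lower content. They can if the ambient dimension changes. Within $\R^N$, monotonicity of either content, in any single dimension $D\in(0,N)$, is equivalent to the Kneser--Poulsen conjecture for congruent balls.
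\end{abstract}

\end{frontmatter}

\tableofcontents

\section{Introduction}\label{intro}

In this article, we show that Minkowski measurability is an intrinsic property of a compact set. For compact rectifiable sets, the normalized Minkowski content equals the Hausdorff measure \cite[Theorem 3.2.39]{Fed}, and so it is intrinsic. For fractal sets there is no such identification. Whether the content exists is a delicate matter already on the real line, where it was characterized by Lapidus and Pomerance \cite{LapPo} in their work on the Weyl--Berry conjecture.

The dependence on the ambient space was studied by Kneser \cite{Kne} and by Resman \cite{Res}. It is proved in \cite{Res} that a set which is Minkowski measurable in $\R^N$ remains so in $\R^{N+1}$, with the same normalized content. Two problems are left open there.

\begin{itemize}
\item[(R1)] If $A\subset\R^N$ is Minkowski measurable in $\R^{N+1}$, is it Minkowski measurable in $\R^N$?
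\item[(R2)] Are the normalized upper and lower contents of $A$ the same in $\R^N$ and in $\R^{N+1}$?
\end{itemize}

Resman also points out that bi-Lipschitz maps, even of class $C^1$, can destroy Minkowski measurability, and that no sufficiently general condition for a map to preserve it had been proposed. Lapidus, Rock and \v Zubrini\'c \cite[Section 2]{LapRoZu} ask whether it is preserved by Cartesian products. Akopyan and Karasev \cite[Section 6]{AkKa} consider whether Minkowski content is monotone under $1$-Lipschitz maps. They prove that the lower content of the image is at most the upper content of the set \cite[Theorem 6.1]{AkKa}.

We treat these questions by replacing the volume of a neighborhood with a Gaussian integral of the distance function. For convex bodies, this integral is the Wills functional in the form given by Hadwiger \cite{Had}. Its monotonicity under contractions of arbitrary sets is proved by Mourtada \cite{Mou}. The idea of studying Minkowski content through a Gaussian version, with the help of continuous contractions and isometric embeddings, is due to Akopyan and Karasev. Their paper and \cite{Res} are the closest to ours. We add a Tauberian passage back to the ordinary content, a localization of the comparison to small scales, an analysis of the cases of equality, and a construction which transfers finite configurations to Minkowski contents.

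\subsection{Contents}

In Section \ref{gauss}, we recall the Gaussian content and express it as an average of the normalized tube function.

In Section \ref{ambient}, we answer (R1) affirmatively (Theorem \ref{tauber}) and (R2) negatively (Theorem \ref{strict} and Example \ref{cantor}). For instance, the upper content of the ternary Cantor set decreases strictly with each added dimension.

The main result is Theorem \ref{main} in Section \ref{metric}. It states that asymptotic similarities between compact subsets of Riemannian manifolds preserve Minkowski measurability. The map is defined only on the set, and need not extend to a neighborhood. Products are treated in Theorem \ref{product}.

In Section \ref{lipschitz}, we show that monotonicity of the upper or lower content under $1$-Lipschitz maps within $\R^N$ is equivalent to the Kneser--Poulsen conjecture in $\R^N$ (Theorem \ref{KP}). For $N\ge3$ we prove only this equivalence, and not the conjecture. The construction used there also shows that the hypothesis of Theorem \ref{main} is sharp (Example \ref{sharp}).

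\subsection{Notation}

The sets $A$ and $B$ are always nonempty and compact. For $n\ge N$, we regard $\R^N$ as a subspace of $\R^n$. Given $A\subset\R^N$, let $V_n(t)$ be the $n$-dimensional volume of $\{x\in\R^n:d(x,A)<t\}$. We also write $|A_t|$ for $V_N(t)$. For real $k\ge0$, put $\gamma_k=\pi^{k/2}/\Gamma(1+k/2)$.

For $0\le D\le N$, the {\em normalized tube function} of $A$ in $\R^n$ is
\begin{equation}\label{gn}
g_n(t)=\frac{V_n(t)}{\gamma_{n-D}\,t^{n-D}},\qquad t>0.
\end{equation}
Its upper and lower limits as $t\to0^+$ are the {\em upper} and {\em lower Minkowski contents} $\uM^D_n(A)$ and $\lM^D_n(A)$. If they have a common value $\M^D(A)\in(0,\infty)$, then $A$ is {\em Minkowski measurable} in $\R^n$, of dimension $D$.

For a compact subset of a smooth connected Riemannian $n$-manifold $X$, we use the same definitions with the Riemannian distance and volume. The function \eqref{gn} is then denoted by $g_X$.

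\section{Tube functions and Gaussian contents}\label{gauss}

In this section, we collect the identities and inequalities needed later. They are essentially known, and we include their short proofs.

\subsection{Definition of the Gaussian content}

\begin{defn}
For $A\subset\R^N$ and $n\ge N$, let
\[
W(A)=\int_{\R^n}e^{-\pi d(x,A)^2}\dd x,\qquad g_\infty(t)=t^D\,W(t^{-1}A).
\]
The upper and lower limits of $g_\infty(t)$ as $t\to0^+$ are the {\em Gaussian contents} $\uM^D_\infty(A)$ and $\lM^D_\infty(A)$.
\end{defn}

Since $d((x,y),A\times B)^2=d(x,A)^2+d(y,B)^2$, Fubini's theorem gives
\begin{equation}\label{Wprod}
W(A\times B)=W(A)\,W(B).
\end{equation}
A single point has $W=1$. Hence $W(A)$ does not depend on $n$. It is also clear that $W(A\cup B)\le W(A)+W(B)$.

\begin{lemma}\label{growth}
For $\lambda\ge1$ and $t>0$,
\[
\lambda^{D-n}g_n(t)\le g_n(\lambda t)\le\lambda^Dg_n(t).
\]
\end{lemma}

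\begin{proof}
The claim is the classical inequality $V_n(t)\le V_n(\lambda t)\le\lambda^nV_n(t)$. If $A$ is finite, the Voronoi cell $Z$ of $a\in A$ is convex and contains $a$. Thus $Z\cap B(a,\lambda t)$ lies in the dilate of $Z\cap B(a,t)$ about $a$ with ratio $\lambda$, and we sum over $a$. In general, use an increasing sequence of finite subsets whose union is dense in $A$.
\end{proof}

\begin{prop}\label{averages}
Let $n\ge N$ and $k=n-D$. Then
\begin{align}
g_{n+1}(t)&=\int_0^1g_n(tv)\,p_k(v)\dd v,&
p_k(v)&=\frac{2\gamma_k}{\gamma_{k+1}}\,\frac{v^{k+1}}{\sqrt{1-v^2}},\label{step}\\
g_\infty(t)&=\int_0^\infty g_n(tv)\,q_k(v)\dd v,&
q_k(v)&=2\pi\gamma_k\,v^{k+1}e^{-\pi v^2}.\label{mix}
\end{align}
Both $p_k$ and $q_k$ are probability densities. Furthermore, there is a constant $C=C(n,D)$ such that $C^{-1}g_n\le g_\infty\le Cg_n$, and
\begin{equation}\label{chain}
\lM^D_N\le\lM^D_{N+1}\le\dots\le\lM^D_\infty\le\uM^D_\infty\le\dots\le\uM^D_{N+1}\le\uM^D_N.
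\end{equation}
\end{prop}

\begin{proof}
By Fubini's theorem,
\[
V_{n+1}(t)=2\int_0^tV_n\big(\sqrt{t^2-y^2}\big)\dd y
\]
and
\[
\int_{\R^n}e^{-\pi d(x,A)^2/t^2}\dd x=\int_0^\infty V_n(tv)\,2\pi ve^{-\pi v^2}\dd v.
\]
The substitution $y=t\sqrt{1-v^2}$ turns the first identity into \eqref{step}, and the second is \eqref{mix}. Euler's beta and gamma integrals show that $p_k$ and $q_k$ have integral one.

By Lemma \ref{growth},
\begin{equation}\label{dom}
\min\{v^{-k},v^D\}\le\frac{g_n(tv)}{g_n(t)}\le\max\{v^{-k},v^D\}.
\end{equation}
The right-hand side is integrable against both densities. This gives the comparison of $g_n$ and $g_\infty$. Finally, \eqref{chain} follows from Fatou's lemma, with \eqref{dom} providing the domination when $\uM^D_n<\infty$.
\end{proof}

\subsection{Comparison under contractions}

The next result is \cite[Theorem 4.1]{Mou}. We recall how it follows from a theorem of Csik\'os \cite{Csi}: if the centers of finitely many balls in a Euclidean space move smoothly, and all their mutual distances are nonincreasing, then the volume of the union is nonincreasing. The motion below is the standard one; see \cite{BeCo}.

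\begin{prop}\label{contraction}
If $A\subset\R^N$ and $f:A\to\R^M$ is $1$-Lipschitz, then $W(f(A))\le W(A)$.
\end{prop}

\begin{proof}
By monotone convergence, we may assume that $A$ is finite. Move each $a\in A$ along the curve
\[
(a\cos\theta,\ f(a)\sin\theta)\in\R^{N+M},\qquad0\le\theta\le\pi/2.
\]
All mutual distances are nonincreasing. Hence, in $\R^{N+M}$, each neighborhood of $f(A)$ has volume at most that of the neighborhood of $A$ with the same radius. Now apply \eqref{mix} with $n=N+M$ and $D=0$.
\end{proof}

\section{Dependence on the ambient dimension}\label{ambient}

In this section, we solve (R1) and (R2). Throughout, $A\subset\R^N$ and $0\le D\le N$.

\subsection{Minkowski measurability}

We use Karamata's Tauberian theorem in the following form; see \cite[Theorem 1.7.1$'$]{BGT}. Let $\nu$ be a positive measure on $[0,\infty)$ whose Laplace transform $\hat\nu(\beta)$ is finite for large $\beta$. If $\rho\ge0$ and $a\in(0,\infty)$, then
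\begin{equation}\label{karamata}
\lim_{\beta\to\infty}\beta^\rho\hat\nu(\beta)=a
\quad\Longleftrightarrow\quad
\lim_{\tau\to0^+}\frac{\nu([0,\tau])}{\tau^\rho}=\frac a{\Gamma(1+\rho)}.
\end{equation}

\begin{theorem}\label{tauber}
For $c\in[0,\infty]$, the following statements are equivalent.

$(a)$ $g_n(t)\to c$ as $t\to0^+$, for some integer $n\ge N$.

$(b)$ $g_n(t)\to c$ as $t\to0^+$, for every integer $n\ge N$.

$(c)$ $g_\infty(t)\to c$ as $t\to0^+$.

\noindent In particular, if $A$ is Minkowski measurable in some $\R^n$ with $n\ge N$, then it is Minkowski measurable in $\R^N$, with the same content.
\end{theorem}

\begin{proof}
Fix $n\ge N$. It suffices to show that $g_n\to c$ if and only if $g_\infty\to c$. For $c=0$ and $c=\infty$, this holds because the two functions are comparable.

Let $0<c<\infty$ and $\rho=(n-D)/2$. Let $\nu$ be the image of Lebesgue measure on $\R^n$ under $x\mapsto d(x,A)^2$. Since $V_n$ is continuous by Lemma \ref{growth}, we have $\nu([0,t^2])=V_n(t)$. With $\beta=\pi/t^2$, we also have $g_\infty(t)=\pi^{-\rho}\beta^\rho\hat\nu(\beta)$. By \eqref{karamata}, $g_\infty\to c$ if and only if
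\[
\frac{V_n(t)}{t^{n-D}}\to\frac{c\,\pi^\rho}{\Gamma(1+\rho)}=c\,\gamma_{n-D}.\qedhere
\]
\end{proof}

\subsection{Upper and lower contents}

We now determine the cases of equality in \eqref{chain}.

\begin{defn}
A function $g$ on $(0,\infty)$ has a {\em plateau at level $c$} if there is a sequence $t_j\to0^+$ such that $g(t_jv)\to c$, uniformly for $v$ in compact subsets of $(0,\infty)$.
\end{defn}

By \eqref{mix}, \eqref{dom} and dominated convergence, a plateau of $g_n$ gives a plateau of $g_\infty$ at the same level.

\begin{theorem}\label{strict}
Assume that $\uM^D_N(A)<\infty$.

$(a)$ For each $n\ge N$, we have $\uM^D_{n+1}(A)=\uM^D_n(A)$ if and only if $g_n$ has a plateau at level $\uM^D_n(A)$. In that case, $\uM^D_m(A)=\uM^D_n(A)$ for all $m\ge n$. The same statements hold for the lower contents.

$(b)$ As $n\to\infty$, we have $\uM^D_n(A)\to\uM^D_\infty(A)$ and $\lM^D_n(A)\to\lM^D_\infty(A)$.
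\end{theorem}

\begin{proof}
$(a)$ Put $c=\uM^D_n(A)$. If $g_n$ has a plateau at level $c$, then so does $g_\infty$. Thus $\uM^D_\infty(A)\ge c$, and \eqref{chain} gives $\uM^D_m(A)=c$ for all $m\ge n$.

Conversely, suppose that $g_{n+1}(t_j)\to c$ for some $t_j\to0^+$. By Lemma \ref{growth}, the functions $v\mapsto g_n(t_jv)$ are locally bounded and locally equicontinuous. Passing to a subsequence, they converge locally uniformly to a continuous function $\phi\le c$. By \eqref{step},
\[
\int_0^1\phi(v)\,p_{n-D}(v)\dd v=c.
\]
Since the density is positive, $\phi=c$ on $(0,1]$. For each $m\in\N$, choose $j(m)\ge m$ such that $|g_n(t_{j(m)}v)-c|<1/m$ for $m^{-2}\le v\le1$. The sequence $t_{j(m)}/m$ exhibits a plateau. For the lower contents, the argument is the same with the inequalities reversed.

\smallskip
$(b)$ Let $k=n-D$, and let $R$ be a random variable with density $q_k$. Then $\pi R^2$ has the gamma distribution with parameter $1+k/2$. Therefore, $R/\sqrt{k/2\pi}\to1$ in every $L^p$, $p<\infty$, as $n\to\infty$. Fix $\e\in(0,1)$ and put $r_\pm=(1\pm\e)\sqrt{k/2\pi}$.

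We use the second inequality of Lemma \ref{growth}, whose constant does not depend on $n$. Together with \eqref{mix}, it gives
\begin{align*}
g_\infty(t)&\ge g_n(tr_+)\,\mathbb E\big[(R/r_+)^D\mathbf 1_{R\le r_+}\big],\\
g_\infty(t)&\le g_n(tr_-)\,\mathbb E\big[(R/r_-)^D\big]+\mathbb P(R<r_-)\sup_{0<u\le tr_-}g_n(u).
\end{align*}
Let $t\to0^+$, taking the upper limit in the first line and the lower limit in the second. The supremum tends to $\uM^D_n(A)\le\uM^D_N(A)$. Now let $n\to\infty$. We obtain
\[
\uM^D_\infty(A)\ge(1+\e)^{-D}\lim_n\uM^D_n(A),\qquad
\lM^D_\infty(A)\le(1-\e)^{-D}\lim_n\lM^D_n(A).
\]
Since $\e$ is arbitrary, \eqref{chain} completes the proof.
\end{proof}

\begin{cor}\label{ap}
Suppose that $g_N(t)$ or $g_\infty(t)$ has the form $G(\log t^{-1})+o(1)$, where $G$ is a nonconstant almost periodic function in the sense of Bohr. Then $\uM^D_n(A)$ is strictly decreasing and $\lM^D_n(A)$ is strictly increasing in $n\ge N$.
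\end{cor}

\begin{proof}
If $g_N$ has this form, then by \eqref{mix} so does $g_\infty$, with $G$ replaced by its convolution with a probability density. The new function is nonconstant by Theorem \ref{tauber}, because $g_N$ has no limit. So we may assume the hypothesis for $g_\infty$.

Every sequence of translates of $G$ has a subsequence converging uniformly on $\R$. The limit has the same supremum and infimum as $G$, and so is nonconstant. Hence $g_\infty$ has no plateau, and neither does any $g_n$. Apply Theorem \ref{strict}$(a)$.
\end{proof}

\begin{example}[Cantor sets]\label{cantor}
Let $0<a<1/2$. Let $C_a\subset\R$ be the attractor of the maps $x\mapsto ax$ and $x\mapsto ax+1-a$, and let $D$ be given by $2a^D=1$. If $m\ge1$ and $x=2ta^{-m}$ lies in $[1-2a,(1-2a)/a]$, then $V_1(t)=2^m(a^m+2t)$. Hence
\[
(2t)^{D-1}V_1(t)=x^{D-1}(1+x).
\]
Thus, for small $t$, $g_1$ is a continuous nonconstant periodic function of $\log t$. By Corollary \ref{ap}, both contents of $C_a$ change with each added dimension, and the answer to (R2) is negative. The corollary also applies to the quasiperiodic unions of Cantor sets constructed in \cite[Section 4]{LapRaZu}.
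\end{example}

\section{Metric invariance and Cartesian products}\label{metric}

The main result of this section is Theorem \ref{main}. We first localize Proposition \ref{contraction} to small scales, and then pass to Riemannian manifolds.

\subsection{Asymptotically Lipschitz maps}

\begin{defn}\label{asym}
Let $L>0$. A map $f$ between compact metric spaces is {\em asymptotically $L$-Lipschitz} if for every $L'>L$ there is $\delta>0$ such that
\[
d(f(x),f(y))\le L'd(x,y)\quad\text{whenever }d(x,y)\le\delta.
\]
A bijection $f$ is an {\em asymptotic similarity of ratio $L$} if $f$ is asymptotically $L$-Lipschitz and $f^{-1}$ is asymptotically $L^{-1}$-Lipschitz.
\end{defn}

\begin{prop}\label{local}
Let $A\subset\R^N$, and let $f:A\to\R^M$ be asymptotically $L$-Lipschitz. Then
\[
\uM^D_\infty(f(A))\le L^D\,\uM^D_\infty(A),\qquad
\lM^D_\infty(f(A))\le L^D\,\lM^D_\infty(A).
\]
\end{prop}

\begin{proof}
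Fix $L'>L$ and $\e>0$, and take $\delta$ from Definition \ref{asym}. Put $h=\delta/\sqrt N$ and $s=t/L'$. Tile $\R^N$ by a grid of closed cubes $Z$ of side $h$. The map $f$ is $L'$-Lipschitz on each $A\cap Z$. By subadditivity and Proposition \ref{contraction},
\[
W(t^{-1}f(A))\le\sum_{Z\cap A\ne\emptyset}W(s^{-1}(A\cap Z)).
\]
Let $Z^*$ be the cube concentric with $Z$ of side $(1+\e)h$. The distance $d(x,A\cap Z)$ is at least $d(x,A)$ and at least $d(x,Z)$. Therefore,
\[
W(s^{-1}(A\cap Z))\le s^{-N}\int_{Z^*}e^{-\pi d(x,A)^2/s^2}\dd x
+s^{-N}\int_{\R^N\setminus Z^*}e^{-\pi d(x,Z)^2/s^2}\dd x.
\]
The last term does not depend on $Z$ and tends to zero with $s$. The number of cubes meeting $A$ is bounded independently of the position of the grid.

Now average over all translations of the grid. For each $x$, the mean number of cubes $Z^*$ containing $x$ is $(1+\e)^N$. We obtain
\[
W(t^{-1}f(A))\le(1+\e)^N\,W(s^{-1}A)+o(1).
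\]
Multiply by $t^D=(L')^Ds^D$ and take upper or lower limits. Then let $\e\to0$ and $L'\to L$.
\end{proof}

\subsection{Compact subsets of Riemannian manifolds}

\begin{lemma}\label{manifold}
Let $X\subset\R^M$ be a smooth embedded $n$-manifold with the induced Riemannian metric. Let $A\subset X$, $0\le D\le n$ and $c\in(0,\infty)$. Then $g_X(t)\to c$ if and only if $g_\infty(t)\to c$, where $g_\infty$ is computed in $\R^M$.
\end{lemma}

\begin{proof}
For small $\delta>0$, put $U=\{x\in X:d_X(x,A)<\delta\}$ and
\[
h(t)=t^{D-n}\int_Ue^{-\pi d_X(x,A)^2/t^2}\dd\mathrm{vol}(x).
\]
Changing $\delta$ changes $h$ by $o(1)$. As in the proof of Theorem \ref{tauber}, it follows from \eqref{karamata} that $g_X\to c$ if and only if $h\to c$. It remains to show that $h$ and $g_\infty$ have the same upper and lower limits.

For small $\delta$, the points $x+v$ with $x\in U$, $v\perp T_xX$ and $|v|<\delta$ parametrize a neighborhood of $A$ in $\R^M$ diffeomorphically, with Jacobian $1+O(\delta)$. If $a\in A$ is within $O(\delta)$ of $x$, then
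\[
|x-a|=(1+O(\delta))\,d_X(x,a),\qquad\langle v,x-a\rangle=O(|v|\,|x-a|^2).
\]
Minimizing over $a$, we get
\[
d(x+v,A)^2=(1+O(\delta))\big(d_X(x,A)^2+|v|^2\big).
\]
The complement of this neighborhood contributes $o(1)$ to $g_\infty(t)$. Integrating in $v$ gives, with $\lambda=1+O(\delta)$,
\[
\lambda^{-M-1}h(t/\lambda)-o(1)\le g_\infty(t)\le\lambda^{M+1}h(\lambda t)+o(1).
\]
Let $t\to0^+$, and then $\delta\to0^+$.
\end{proof}

\begin{theorem}[Metric invariance]\label{main}
Let $A$ and $B$ be compact subsets of Riemannian manifolds $X$ and $Y$, of arbitrary dimensions. Let $f:A\to B$ be an asymptotic similarity of ratio $L$. Then $A$ is Minkowski measurable in $X$ if and only if $B$ is Minkowski measurable in $Y$. In that case, they have the same dimension $D$, and
\[
\M^D(B)=L^D\,\M^D(A).
\]
\end{theorem}

\begin{proof}
By symmetry, we may assume that $A$ is Minkowski measurable, of dimension $D$. The map $f$ is bi-Lipschitz, so $B$ has box dimension $D$. In particular, $D\le\dim Y$.

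By Nash's theorem \cite{Nash}, we may regard $X$ and $Y$ as smooth embedded submanifolds of Euclidean spaces, with the induced metrics. On a compact subset of such a submanifold, the identity is an asymptotic similarity of ratio one between the Riemannian and the Euclidean distances. Hence $f$ is also an asymptotic similarity of ratio $L$ for the Euclidean distances.

By Lemma \ref{manifold}, both Gaussian contents of $A$ equal $\M^D(A)$. By Proposition \ref{local}, applied to $f$ and to $f^{-1}$, both Gaussian contents of $B$ equal $L^D\M^D(A)$. Lemma \ref{manifold}, applied to $B$, completes the proof.
\end{proof}

\begin{example}[Subsets of arcs]
Let $f:[0,1]\to\R^n$ be an injective $C^1$ curve of constant positive speed. Its restriction to any compact set $A$ is an asymptotic similarity. Suppose that $A$ has measure zero, with gap lengths $\ell_1\ge\ell_2\ge\cdots$, and let $0<D<1$. By Theorem \ref{main} and the criterion of \cite{LapPo}, the set $f(A)$ is Minkowski measurable of dimension $D$ in $\R^n$ if and only if $j^{1/D}\ell_j$ has a positive finite limit.
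\end{example}

\subsection{Cartesian products}

\begin{theorem}\label{product}
Let $A\subset\R^N$ and $B\subset\R^M$.

$(a)$ If two of the sets $A$, $B$ and $A\times B$ are Minkowski measurable, then so is the third. If $D$ and $E$ are the dimensions of $A$ and $B$, then
\[
\M^{D+E}(A\times B)=\M^D(A)\,\M^E(B).
\]

$(b)$ For each integer $m\ge2$, the power $A^m$ is Minkowski measurable if and only if $A$ is.
\end{theorem}

\begin{proof}
We have $1\le W(t^{-1}A)\le Ct^{-N}$ for $t\le1$. So if $t^DW(t^{-1}A)$ has a positive finite limit for some real $D$, then $D\in[0,N]$. By Theorem \ref{tauber}, such a limit exists precisely when $A$ is Minkowski measurable of dimension $D$, and it then equals the content. Both statements now follow from \eqref{Wprod}.
\end{proof}

\begin{example}\label{four}
The four-corner Cantor set $C_{1/4}\times C_{1/4}\subset\R^2$ has dimension one. By \eqref{Wprod}, its function $g_\infty$ is the square of that of $C_{1/4}$. By Example \ref{cantor} and the proof of Corollary \ref{ap}, it is asymptotic to a nonconstant periodic function of $\log t$. Hence the answer to (R2) is negative for integer $D$ as well.
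\end{example}

\section{Lipschitz maps and the Kneser--Poulsen conjecture}\label{lipschitz}

By Examples \ref{cantor} and \ref{four}, an isometry can increase the upper content if it lowers the ambient dimension, and the lower content if it raises the ambient dimension. In this section, we consider maps within a fixed space $\R^N$. We fix $D\in(0,N)$.

\subsection{Sets built from periodic blocks}\label{blocks}

Let $P$ and $Q$ be nonempty finite subsets of $B(0,1/8)\subset\R^N$, and let $a,b\in[1,2]$. Let $\phi_P(u)$ be the volume of the $u$-neighborhood of $P+a\Z^N$ within one period cube. Define $\phi_Q$ in the same way from $Q+b\Z^N$. Put
\[
\psi_P(\sigma)=e^{(D-N)\sigma}\phi_P(e^\sigma),\qquad
\psi_Q(\sigma)=e^{(D-N)\sigma}\phi_Q(e^\sigma).
\]
These functions are positive and continuous. Since $\phi_P(u)$ and $\phi_Q(u)$ are at most $C\min\{u^N,1\}$, they are $O(e^{-\kappa|\sigma|})$, where $\kappa=\min\{D,N-D\}>0$.

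For $j\in\N$, define
\[
\ell_j=e^{-\sqrt j},\quad\Delta_j=\sqrt{j+1}-\sqrt j,\quad
k_j=\big\lceil(\Delta_j\ell_j^{-D})^{1/N}\big\rceil,\quad s_j=k_j\ell_j.
\]
Then $k_j\to\infty$, $k_j^N\sim\Delta_j\ell_j^{-D}$ and $s_j\le2e^{-(1-D/N)\sqrt j}$. The {\em blocks}
\[
P_j=\ell_j\big(P+a\{0,\dots,k_j-1\}^N\big),\qquad
Q_j=\ell_j\big(Q+b\{0,\dots,k_j-1\}^N\big)
\]
lie in $B(0,Rs_j)$, where $R=2\sqrt N$.

Let $x_j=\sum_{i\ge j}(s_i+s_{i+1})$. Then $x_j=O(e^{-\eta\sqrt j})$ for some $\eta>0$, and $|x_i-x_j|\ge s_i+s_j$ for $i\ne j$. For $J\subset\N$ and $c\ge3R$, define the compact set
\[
E(J,c)=\{0\}\cup\bigcup_{j\notin J}(cx_je_1+P_j)\cup\bigcup_{j\in J}(cx_je_1+Q_j).
\]
If $y$ and $y'$ belong to its $i$th and $j$th blocks, with $i\ne j$, then
\begin{equation}\label{apart}
(c-R)|x_i-x_j|\le|y-y'|\le(c+R)|x_i-x_j|.
\end{equation}

\begin{lemma}\label{blocklemma}
With $t=e^{-\tau}$, we have, as $\tau\to\infty$,
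\begin{equation}\label{sum}
t^{D-N}|E(J,c)_t|=\sum_{j\notin J}\Delta_j\psi_P(\sqrt j-\tau)+\sum_{j\in J}\Delta_j\psi_Q(\sqrt j-\tau)+o(1).
\end{equation}
In particular, $E(\emptyset,c)$ and $E(\N,c)$ are Minkowski measurable of dimension $D$, with contents $\gamma_{N-D}^{-1}\int\psi_P$ and $\gamma_{N-D}^{-1}\int\psi_Q$, respectively.
\end{lemma}

\begin{proof}
Only $O(\tau^2)$ indices satisfy $x_j>t$, and all other blocks lie within $O(t)$ of the origin. Hence the origin and the blocks with $s_j\le t$ contribute $O(\tau^2t^N)=o(t^{N-D})$ to the volume. By \eqref{apart}, the blocks with $s_j>t$ have pairwise disjoint $t$-neighborhoods.

Fix $T>0$, and put $u_j=t/\ell_j=e^{\sqrt j-\tau}$. If $s_j>t$, the neighborhood of the $j$th block has volume at most $C\min\{k_j^Nt^N,s_j^N\}$. After multiplication by $t^{D-N}$, this is at most
\[
C\Delta_j\min\{u_j^D,u_j^{D-N}\}\le C\Delta_je^{-\kappa|\sqrt j-\tau|}.
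\]
Thus the indices with $|\sqrt j-\tau|>T$ contribute $O(e^{-\kappa T})+o(1)$ to each side of \eqref{sum}.

Now let $|\sqrt j-\tau|\le T$. For large $\tau$ we have $k_j>e^T\ge u_j$, so that $s_j>t$. Rescale the block by $\ell_j^{-1}$. Outside $O_T(k_j^{N-1})$ period cubes near its boundary, its $u_j$-neighborhood coincides with the part of the periodic neighborhood lying in its $k_j^N$ period cubes. Therefore,
\[
t^{D-N}|(P_j)_t|=t^{D-N}\ell_j^Nk_j^N\big(\phi_P(u_j)+O_T(k_j^{-1})\big)
=\Delta_j\big(\psi_P(\sqrt j-\tau)+o(1)\big),
\]
uniformly in these $j$. The same holds for $Q_j$. Summing, and letting first $\tau\to\infty$ and then $T\to\infty$, proves \eqref{sum}. The sums in \eqref{sum} are Riemann sums whose mesh tends to zero on bounded intervals, which gives the last assertion.
\end{proof}

\begin{example}[Sharpness]\label{sharp}
Let $0<\e<1$. Take $P=Q=\{0\}$, $a=1+\e$ and $b=1$. Then $\psi_Q\le\psi_P$, and the two functions are not identical. Let $J$ be the set of $j$ for which $\lfloor j^{1/4}\rfloor$ is even. By Lemma \ref{blocklemma}, the lower and upper contents of $E(J,c)$ are $\gamma_{N-D}^{-1}\int\psi_Q$ and $\gamma_{N-D}^{-1}\int\psi_P$, and $g_N$ has a plateau at both levels.

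For large $c$, it follows from \eqref{apart} that the natural bijection $E(\emptyset,c)\to E(J,c)$ is $(1+\e)$-bi-Lipschitz. So a fixed distortion, however small, cannot be allowed in Theorem \ref{main}. Moreover, by Theorem \ref{strict}, the upper and lower contents of $E(J,c)$ do not depend on the ambient dimension, although the set is not Minkowski measurable.
\end{example}

\subsection{Equivalence with the Kneser--Poulsen conjecture}

The Kneser--Poulsen conjecture for congruent balls in $\R^N$ is statement $(a)$ below; see \cite{Kne}. Bezdek and Connelly \cite{BeCo} proved it for $N=2$. We refer to \cite{ABPR} for recent results in higher dimensions.

\begin{theorem}\label{KP}
For each $N\ge1$ and each $D\in(0,N)$, the following statements are equivalent. In all three, $f$ is an arbitrary $1$-Lipschitz map into $\R^N$.

$(a)$ $|f(P)_t|\le|P_t|$ for all finite $P\subset\R^N$ and all $t>0$.

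$(b)$ $\uM^D_N(f(A))\le\uM^D_N(A)$ for all compact $A\subset\R^N$.

$(c)$ $\lM^D_N(f(A))\le\lM^D_N(A)$ for all compact $A\subset\R^N$.

\noindent The equivalence remains true if $A$ is required to be Minkowski measurable in $(b)$, or if $f(A)$ is required to be Minkowski measurable in $(c)$.
\end{theorem}

\begin{proof}
By approximation with finite subsets, $(a)$ extends to compact sets. It then implies $(b)$ and $(c)$.

Suppose that $(a)$ fails for some $P$, $f$ and radius $t_0$, and put $Q=f(P)$. After translations and a common scaling, we may assume that $P,Q\subset B(0,1/8)$ and $t_0<1/8$. We apply the construction of Subsection \ref{blocks} with $a=2$ and $b=1$.

\smallskip
{\em Step} 1. For $u\le1/4$, we have $\phi_P(u)=|P_u|$ and $\phi_Q(u)=|Q_u|$. By continuity, there is a compact interval $I$ around $\log t_0$ such that
\[
\theta:=\int_I(\psi_Q-\psi_P)\dd\sigma>0.
\]
Let $J$ be the set of $j$ such that $\sqrt j-m^2\in I$ for some $m\in\N$. Put $t_m=e^{-m^2}$, and use \eqref{sum} with $\tau=m^2$. The distance from $m^2$ to the other windows $I+(m')^2$ tends to infinity, so their total contribution tends to zero. Hence
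\begin{equation}\label{limits}
\begin{aligned}
t_m^{D-N}|E(J,c)_{t_m}|&\to\int\psi_P+\theta,\\
t_m^{D-N}|E(\N\setminus J,c)_{t_m}|&\to\int\psi_Q-\theta.
\end{aligned}
\end{equation}

\smallskip
{\em Step} 2. We claim that whenever $J_1\subset J_2$, there is a $1$-Lipschitz map of $E(J_1,5R)$ onto $E(J_2,3R)$. Send $0$ to $0$, and send the $j$th block onto the $j$th block. If $j\notin J_2\setminus J_1$, use a translation. Otherwise, in coordinates centered at the base points of the blocks, use
\[
\ell_j(p+2z)\longmapsto\ell_j(f(p)+z).
\]
This map is $1$-Lipschitz on the block. For two points with the same $z$, this is the hypothesis on $f$. For $z\ne z'$,
\[
|f(p)+z-f(p')-z'|\le|z-z'|+\tfrac14\le2|z-z'|-\tfrac14\le|p+2z-p'-2z'|.
\]
For points in different blocks $i$ and $j$, \eqref{apart} shows that their distance is at least $4R|x_i-x_j|$, while the distance of their images is at most $4R|x_i-x_j|$. The point $0$ is included by continuity. This proves the claim.

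\smallskip
{\em Step} 3. The Minkowski measurable set $E(\emptyset,5R)$ maps onto $E(J,3R)$. By Lemma \ref{blocklemma} and the first line of \eqref{limits}, the image has strictly larger upper content. Thus $(b)$ fails.

Likewise, $E(\N\setminus J,5R)$ maps onto the Minkowski measurable set $E(\N,3R)$. By the second line of \eqref{limits}, the image has strictly larger lower content. Thus $(c)$ fails.
\end{proof}

\begin{remark}
By \cite[Theorem 6.1]{AkKa}, a $1$-Lipschitz map cannot increase the content when both the set and its image are Minkowski measurable. Theorem \ref{KP} shows that the corresponding statements $(b)$ and $(c)$, with only one of these two hypotheses, already have the full strength of the Kneser--Poulsen conjecture for congruent balls. In contrast, Theorem \ref{strict}$(b)$ and Proposition \ref{local} show that, for sets of finite upper content, both contents are monotone in the limit of large ambient dimension.
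\end{remark}

\end{document}
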